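\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
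\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The Fokker-Planck-Alignment equation]{A short proof of well-posedness and relaxation for the Fokker-Planck-Alignment equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shvydkoy's theorem on the kinetic Cucker-Smale model with density-dependent noise on the torus. Bounded data with a finite velocity moment generate a global solution that satisfies the entropy equality, is smooth and bounded below by a Gaussian for positive times, and relaxes exponentially fast.

The proof uses no averaging lemma, renormalization, Harnack inequality or modified entropy. Well-posedness comes from a Bernstein estimate for the dual equation. Positivity, smoothing and relaxation each come from one computation along a curve in phase space. The argument also gives uniqueness for data with vacuum, and lowers the required moment from $n+4$ to $n+2$.
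\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the kinetic Cucker-Smale model driven by a noise whose intensity is the local strength of communication,
\begin{equation}\label{e:FPA}
\p_t f+v\cdot\n_x f=\sigma_0 s\,\Delta_v f+\n_v\cdot(\cA f),\qquad \cA=sv-w .
\end{equation}
The unknown is a probability density $f(t,x,v)$ with $x\in\Om=\R^n/L\Z^n$ and $v\in\R^n$, and $\sigma_0$ is a positive constant. The density $\rho=\int f\dd v$ and the momentum $\rho u=\int vf\dd v$ determine the coefficients,
\begin{equation}\label{e:Phi}
(s,w)=\Phi(f):=\big(\phi*\rho,\ \phi*(\rho u)\big).
\end{equation}
The kernel $\phi\in C^\infty(\Om)$ is even and local: $\phi(x)\geq c_0\one_{|x|<r_0}$ for some $c_0,r_0>0$. Its support may be small, so $s$ may vanish on open sets, where the equation has no diffusion.

The noiseless kinetic model was derived by Ha and Tadmor \cite{HT} from the system of Cucker and Smale \cite{CS}. Solutions of noisy versions were constructed by Bolley, Ca\~nizo and Carrillo \cite{BCC} under exponential moment conditions, and by Karper, Mellet and Trivisa \cite{KMT} by velocity averaging. For the noise in \eqref{e:FPA} the Maxwellians
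\[
\mu_{\sigma_0,\bar u}=|\Om|^{-1}(2\pi\sigma_0)^{-n/2}e^{-|v-\bar u|^2/2\sigma_0}
\]
are equilibria. Duan, Fornasier and Toscani \cite{DFT} proved relaxation for small perturbations, and Shvydkoy \cite{S-hypo,S-EA} treated large classical solutions. In \cite{S} he obtained the full result for rough data with vacuum.

The proof in \cite{S} constructs solutions by an averaging lemma and derives the entropy law by a two-stage renormalization. It takes the Gaussian lower bound from \cite[Proposition 7.3]{S-EA}, which rests on the weak Harnack inequality of \cite{GI}. Smoothing is deduced from a system of differential and interpolation inequalities, and relaxation from the spectral gap and hypocoercivity results \cite[Propositions 4.16 and 8.1]{S-EA}. The later works \cite{ST,ChS} on kinetic-fluid systems build on this scheme, and we know of no other proof.

We prove the following statement without using any of these results. The spaces and the entropy $\cH$ are defined in Section~\ref{ss:notation}.

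\begin{theorem}\label{t:main}
Let $f_0\in L^1_q\cap L^\infty$ be a probability density, $q\geq n+2$. Then \eqref{e:FPA} has exactly one global weak solution $f\in L^\infty_{\mathrm{loc}}([0,\infty);L^1_q\cap L^\infty)$ with $f(0)=f_0$. For all $0<\e<T$ it has the following properties.
\begin{enumerate}
\item[(i)] The function $s|\n_vf|^2/f$ is integrable on $(0,T)\times\Om\times\R^n$. The entropy is absolutely continuous on $[0,T]$, and
\begin{equation}\label{e:law}
\ddt\cH=-\int s\,\frac{|\sigma_0\n_vf+vf|^2}{f}+\int_\Om\rho\,u\cdot w\dd x .
\end{equation}
\item[(ii)] $f(t,x,v)\geq be^{-a|v|^2}$ on $[\e,\infty)\times\Om\times\R^n$.
\item[(iii)] $f\in C([\e,T];H^m_q)\cap C^1([\e,T];H^{m-1}_{q-3})$ for every $m\in\N$.
\item[(iv)] $\|f(t)-\mu_{\sigma_0,\bar u_0}\|_{L^1}\leq Ce^{-ct}$ for $t\geq0$, where $\bar u_0=\int vf_0$.
\end{enumerate}
The constants $a,b,C,c>0$ depend only on $\cH(0)$, on the parameters of the model and, in the case of $a,b$, on $\e$.
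\end{theorem}

This contains \cite[Theorem 1.1]{S}, where $q\geq n+4$ and uniqueness is asserted for $\min\rho_0>0$. The proof rests on two observations.

First, $s$ is smooth and non-negative, so $|\n s|\leq C\sqrt s$. Wherever the diffusion is weak, the dangerous commutators are therefore weak too. This includes the term $\p_xs\;v\cdot\n_v$, which grows in $v$. Bernstein's method then gives derivative bounds for the dual equation with no ellipticity assumption. Existence and uniqueness follow by contraction.

Second, for any curve $\g(t)\in\R^n$ the field $Z=\g\cdot\n_x+\g'\cdot\n_v$ satisfies
\begin{equation}\label{e:comm}
[\p_t+v\cdot\n_x,\,Z]=\g''\cdot\n_v ,
\end{equation}
and the diffusion controls the right hand side. A curve can start with $Z=0$ and end with any prescribed derivative. An energy estimate on $Z^jf$ then gives the smoothing. A similar estimate at the level of the Fisher information bounds the entropy by the entropy dissipated in the preceding unit of time. Positivity follows from an explicit bump function that travels along $(\g,\g')$.

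These devices have predecessors. The use of Bernstein's method with $|\n s|\leq C\sqrt s$ for degenerate equations is due to Oleinik, see \cite{OR}. Fields satisfying \eqref{e:comm}, with $\g$ a power of $t$, were used for smoothing by Cao, Li and Xu \cite{CLX} and by Chen, Li and Xu \cite{ChLX}. They also underlie the Bismut formula of Guillin and Wang \cite{GW}, and are related to H\'erau's functionals \cite{H}. Barriers that carry positivity along trajectories appear in \cite{HST,Cao,AZ,S-EA}; the constant in ours is the analytic form of the Girsanov cost. Our Fisher information identity is of the kind used in \cite{V,S-EA}. Comparing a Lyapunov functional with its time-averaged dissipation is the approach of \cite{AAMN,LL}. What we add is a way to combine these devices for the degenerate nonlinear problem. Beyond elementary analysis we cite only the solvability of uniformly parabolic equations and the logarithmic Sobolev and Csisz\'ar-Kullback inequalities.

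\subsection{Notation}\label{ss:notation}
We write $z=(x,v)$, $\n=\n_z$ and $\jap v=(1+|v|^2)^{1/2}$. An integral with no indicated variable is taken over $\Om\times\R^n$. We set
\[
\|f\|_{L^1_q}=\int\jap v^q|f|,\qquad
\|f\|_{H^m_q}^2=\sum_{2|k|+|l|\leq2m}\int\jap v^{q-2|k|-|l|}|\p_x^k\p_v^lf|^2,\qquad
\cH=\int\Big(\sigma_0f\log f+\frac{|v|^2}2f\Big).
\]
We fix a smooth, radially non-increasing $\chi$ with $\one_{|v|\leq1}\leq\chi\leq\one_{|v|\leq2}$, and put $\chi_R=\chi(v/R)$ for $R\geq1$. Dilating $x$ and $v$ by $\sqrt{\sigma_0}$, we assume from now on that $\sigma_0=1$. We also assume that $r_0\leq\min\{1,L/2\}$.

\section{The linear equation and description of the results}

\subsection{Frozen coefficients}
Given bounded functions $s(t,x)\geq0$ and $w(t,x)\in\R^n$, let $\cA=sv-w$ and
\[
\cK f=\p_tf+v\cdot\n_xf-\n_v\cdot(s\n_vf+\cA f),\qquad
\cL\psi=v\cdot\n_x\psi+s\Delta_v\psi-\cA\cdot\n_v\psi .
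\]

\begin{definition}
A function $f\in L^\infty([0,T];L^1)$, continuous in time in the sense of distributions, is a \emph{weak solution} of $\cK f=0$ if
\begin{equation}\label{e:weak}
\int f\psi\,\Big|_{t_0}^{t_1}=\int_{t_0}^{t_1}\!\!\int f\,(\p_t+\cL)\psi\dd t,\qquad 0\leq t_0\leq t_1\leq T,
\end{equation}
for all smooth $\psi$ with compact support. It is a weak solution of \eqref{e:FPA} if in addition $f\geq0$, $f\in L^\infty([0,T];L^1_2)$ and $(s,w)=\Phi(f)$.
\end{definition}

If $f\in L^\infty_tL^1_q$, then \eqref{e:weak} extends to every $\psi$ that is $C^1$ in $t$ and $C^2$ in $z$ and satisfies
\[
|\psi|+|\p_t\psi|+|\n_v\psi|+|\cL\psi|\leq C\jap v^q .
\]
To see this, mollify $\chi_R\psi$ and let $R\to\infty$, noting that $|\cL\chi_R|\leq C\one_{|v|\geq R}$. In particular, mass is conserved.

We call $(s,w)$ \emph{admissible} if $s\geq0$ and the pair is Lipschitz in $t$ with values in $C^k(\Om)$ for every $k$. Constants in linear estimates depend on the length of the time interval and on finitely many of the norms $\sup_t\|(s,w)\|_{C^k}$, but not on the Lipschitz constants.

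Let $f\in L^\infty_tL^1_2$ be a probability density solving $\cK f=0$ with some bounded coefficients. Testing with $\p^k\phi(x_1-x)$ and $v\,\p^k\phi(x_1-x)$ shows that $\Phi(f)$ is admissible. Its Lipschitz constants depend only on the size of the coefficients and on the second moment of $f$. Moreover, the pair $(s,w)=\Phi(f)$ satisfies
\begin{equation}\label{e:coef}
s\leq\|\phi\|_\infty,\qquad \|(s,w)\|_{C^k}+|\p_ts|\leq C_k\int\jap vf,\qquad |w|^2\leq\|\phi\|_\infty\,s\int|v|^2f ,
\end{equation}
the last bound by the Cauchy-Schwarz inequality.

We will twice use Glaeser's inequality: for a non-negative $C^2$ function $h$,
\begin{equation}\label{e:Glaeser}
|\n h(z)|^2\leq2h(z)\big(2h(z)+S\big),\qquad S=\sup_{B_1(z)}|\n^2h| .
\end{equation}
It follows from $0\leq h(z)+\zeta\cdot\n h(z)+\frac12S|\zeta|^2$ for $|\zeta|\leq1$, on taking $\zeta=-\n h(z)/(2h(z)+S)$.

\subsection{Differentiation along a curve}
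Let $t_1=t_0+\tau$. Any two points $(x_i,v_i)\in\R^{2n}$, $i=0,1$, are joined by a cubic curve with $(\g,\g')(t_i)=(x_i,v_i)$. By scaling,
\begin{equation}\label{e:cubic}
|\g^{(j)}|\leq C\tau^{-j}\big(|x_0|+|x_1|+\tau|v_0|+\tau|v_1|\big)\quad\text{on }[t_0,t_1],\quad j=0,1,2 .
\end{equation}
The field $Z=\g\cdot\n_x+\g'\cdot\n_v$ commutes with $\n_v$. If $f$ is a smooth solution of $\cK f=0$, then \eqref{e:comm} and the Leibniz rule give
\begin{equation}\label{e:Zj}
\cK Z^jf=\n_v\cdot G_j,\qquad
G_j=j\g''Z^{j-1}f+\sum_{i<j}\binom ji\Big((Z^{j-i}s)\,\n_vZ^if+(Z^{j-i}\cA)\,Z^if\Big).
\end{equation}

\subsection{Existence of weak solutions}

\begin{proposition}\label{p:wp}
Let $f_0\in L^1_q\cap L^\infty$ be a probability density, $q\geq3$. For every $T$, equation \eqref{e:FPA} has a unique weak solution in $L^\infty([0,T];L^1_3)$ with $f(0)=f_0$. It is bounded and belongs to $C([0,T];L^1_q)$.
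\end{proposition}

\subsection{Hypoellipticity and gain of positivity}
The next statement is linear.

\begin{proposition}\label{p:reg}
Let $(s,w)$ be admissible on $[t_*,T]$ with $s\geq\lambda>0$, and let $f$ be a weak solution of $\cK f=0$ with $f(t_*)\in L^1\cap L^\infty$. Let $0<\e\leq1$. Then all $\n^kf$ and $\p_t\n^kf$ are continuous for $t\in[t_*+\e,T]$, and for these times
\begin{equation}\label{e:poly}
|\n^kf|\leq C_{k,\e,\lambda}\jap v^{k+n+1}\|f(t_*)\|_{L^2}.
\end{equation}
If also $f(t_*)\in L^1_q$ with $q\geq n+2$, then $f\in C([t_*+\e,T];H^m_q)\cap C^1([t_*+\e,T];H^{m-1}_{q-3})$ for all $m\in\N$.
\end{proposition}

In the remaining three propositions $f$ is the solution from Proposition~\ref{p:wp}.

\begin{proposition}\label{p:Gauss}
Let $0<\e\leq1$ and $t_1\geq\e$. Suppose that $\int f(|v|^2+|\log f|)\leq K$ on $[t_1-\e,t_1]$. Then
\[
s(t_1,x)\geq\lambda,\qquad f(t_1,x,v)\geq be^{-a|v|^2},
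\]
where $\lambda,a,b>0$ depend only on $\e$, $K$ and the parameters of the model.
\end{proposition}

Separating the cases $f\geq e^{-|v|^2/8}$ and $f<e^{-|v|^2/8}$, we find
\begin{equation}\label{e:logminus}
f\log^-f\leq\tfrac18|v|^2f+e^{-|v|^2/16},\qquad\text{and hence}\qquad\int f(|v|^2+|\log f|)\leq4\cH+C .
\end{equation}
Since $f$ is bounded in $L^1_2\cap L^\infty$ on bounded time intervals, a finite $K$ exists on every such interval. Propositions \ref{p:reg} and \ref{p:Gauss} thus show that $f$ is a positive classical solution for $t>0$.

\subsection{Entropy law and relaxation}
Put $J=\n_vf+vf$ and
\begin{equation}\label{e:D}
\cD=\int s\,\frac{|J-uf|^2}f+\frac12\iint_{\Om\times\Om}\phi(x-y)|u(x)-u(y)|^2\rho(x)\rho(y)\dd x\dd y .
\end{equation}

\begin{proposition}\label{p:law}
Statement {\rm(i)} of Theorem~\ref{t:main} holds, and the right hand side of \eqref{e:law} equals $-\cD$.
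\end{proposition}

\begin{proposition}\label{p:relax}
Statement {\rm(iv)} of Theorem~\ref{t:main} holds.
\end{proposition}

These propositions prove Theorem~\ref{t:main}. Existence and uniqueness are given by Proposition~\ref{p:wp}, since $n+2\geq3$. By Proposition~\ref{p:law} the entropy does not increase. So \eqref{e:logminus} allows the choice $K=4\cH(0)+C$ at all times, and Proposition~\ref{p:Gauss} gives (ii). It also gives $s\geq\lambda$ for $t\geq\e/2$, so (iii) follows from Proposition~\ref{p:reg}.

\section{Construction of weak solutions}

\subsection{A priori estimates}
For $p\in\R$ let $[g]_{p,m}=\max_{k\leq m}\sup\jap v^{-p-k}|\n^kg|$.

\begin{lemma}\label{l:Bernstein}
Let $(s,w)$ be admissible on $[0,T]$, and let $g_0$ be smooth with $[g_0]_{p,m}<\infty$ for all $m$. Each of the problems
\[
\cK g=0,\quad g(0)=g_0;\qquad\qquad(\p_t+\cL)g=0,\quad g(T)=g_0
\]
has a classical solution, the same for all such $p$, with
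\begin{equation}\label{e:Bernstein}
[g(t)]_{p,m}\leq C_{p,m}[g_0]_{p,m}.
\end{equation}
Moreover, $\|g(t)\|_\infty\leq C\|g_0\|_\infty$, and $g\geq0$ if $g_0\geq0$.
\end{lemma}

\begin{proof}
After reversing time in the second problem, both read $\p_tg=s\Delta_vg+B\cdot\n g+cg$, where $B=\pm(v,-\cA)$ and $c$ is $ns$ or $0$. We solve instead
\[
\cM g=cg,\qquad g(0)=\chi_Rg_0,\qquad\text{where }\cM=\p_t-R^{-1}\Delta_z-s\Delta_v-\chi_RB\cdot\n .
\]
This equation is uniformly parabolic. Its coefficients and all their $z$-derivatives are bounded and Lipschitz in $t$. So it has a classical solution all of whose $z$-derivatives are bounded, and the maximum principle applies \cite[Chapters 8 and 9]{Kr}. The constants below do not depend on $R$.

Any derivative of $\chi_RB$ that involves $v$ is bounded. A pure $x$-derivative equals $\pm\chi_R(0,\p w-v\,\p s)$. For first derivatives of $s$ we have $|\p s|\leq C\sqrt s$ by \eqref{e:Glaeser}. Differentiating the equation $k$ times, we therefore get
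\[
|\cM\n^kg|\leq C\Big(\sqrt s\,|\n_v\n^kg|+\sqrt s\,\jap v|\n_v\n^{k-1}g|+|\n^kg|+\jap v\sum_{j<k}|\n^jg|\Big).
\]
The first two terms arise when exactly one derivative falls on $s$, in the diffusion and in the drift respectively. Put
\[
y_k=\jap v^{-p-k}|\n^kg|,\qquad d_k=\sqrt s\,\jap v^{-p-k}|\n_v\n^kg|,\qquad d_{-1}=0 .
\]
The last estimate says that $\jap v^{-p-k}|\cM\n^kg|\leq C(d_k+d_{k-1}+y_0+\dots+y_k)$. Next,
\[
\cM|\n^kg|^2=2\n^kg\cdot\cM\n^kg-2s|\n_v\n^kg|^2-2R^{-1}|\n^{k+1}g|^2 .
\]
The weight $\omega=\jap v^{-2p-2k}$ satisfies $|\cM\omega|+|\n\omega|\leq C\omega$. When we compute $\cM(\omega|\n^kg|^2)$, the two negative terms absorb the cross term $-2(s+R^{-1})\n_v\omega\cdot\n_v|\n^kg|^2$, up to $Cy_k^2$. By Young's inequality there is $C_1\geq1$ with
\[
\cM y_k^2\leq-d_k^2+C_1\big(d_{k-1}^2+y_0^2+\dots+y_k^2\big),\qquad 0\leq k\leq m .
\]
In $Y=\sum_{k\leq m}C_1^{-k}y_k^2$ the terms $d_k^2$ telescope, so $\cM Y\leq CY$. Since $Y$ grows at most polynomially, the maximum principle gives $Y\leq e^{Ct}\sup Y(0)$. This is \eqref{e:Bernstein}, because $[\chi_Rg_0]_{p,m}\leq C[g_0]_{p,m}$. The last two claims also follow from the maximum principle.

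The equation now bounds each $\p_t\n^kg$ locally, uniformly in $R$. We let $R\to\infty$ along a subsequence by the Arzel\`a-Ascoli theorem.
\end{proof}

If $g_0\in C_c^\infty$, every $p$ is allowed. We call the resulting solutions \emph{Schwartz solutions}.

\subsection{The linear problem}

\begin{lemma}\label{l:linear}
Let $(s,w)$ be admissible on $[0,T]$, and let $f_0\in L^1_q\cap L^\infty$, $q\geq0$, be of any sign. Then $\cK f=0$ has a unique weak solution with $f(0)=f_0$. It is a limit of Schwartz solutions in $C([0,T];L^1_q\cap L^2)$. It is non-negative if $f_0$ is, and
\[
\|f(t)\|_{L^1_q}\leq C\|f_0\|_{L^1_q},\qquad\|f(t)\|_\infty\leq C\|f_0\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $f$ be any weak solution, and let $\psi$ be a backward Schwartz solution with $\psi(t_1)\in C_c^\infty$. By \eqref{e:weak}, $\int f(t_1)\psi(t_1)=\int f_0\psi(0)$. This proves uniqueness. Together with \eqref{e:Bernstein} for $p=q$ and $m=0$, it also proves the $L^1_q$ bound.

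Now approximate $f_0$ in $L^1_q$ by $C_c^\infty$ functions bounded by $\|f_0\|_\infty$, non-negative if $f_0$ is. The corresponding Schwartz solutions are uniformly bounded and form a Cauchy sequence in $C([0,T];L^1_q)$. Their limit has all the stated properties.
\end{proof}

\subsection{Proof of Proposition~\ref{p:wp}}
Let $f,f'$ be the linear solutions that start from $f_0$ and have admissible coefficients $(s,w)$ and $(s',w')$. Let $\psi$ solve $(\p_t+\cL)\psi=0$ with $\psi(t_1)=\phi(x_1-x)$ or $\psi(t_1)=v_i\phi(x_1-x)$. Lemma~\ref{l:Bernstein} with $p=1$ gives $|\n^k\psi|\leq C\jap v^{1+k}$ for $k\leq2$. Since $q\geq3$, we may test both equations with $\psi$:
\[
\int(f'-f)\psi\,\Big|_{t=t_1}=\int_0^{t_1}\!\!\int f'\Big((s'-s)(\Delta_v\psi-v\cdot\n_v\psi)+(w'-w)\cdot\n_v\psi\Big)\dd t .
\]
The left hand side is a component of $\Phi(f')-\Phi(f)$ at $(t_1,x_1)$. Hence
\begin{equation}\label{e:stab}
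\|\Phi(f')-\Phi(f)\|_\infty(t_1)\leq C\sup_t\|f'\|_{L^1_3}\int_0^{t_1}\|(s',w')-(s,w)\|_\infty\dd t .
\end{equation}
If $f$ and $f'$ solve \eqref{e:FPA}, Gr\"onwall's lemma shows that their coefficients agree. Then $f=f'$ by Lemma~\ref{l:linear}.

For existence, let $f^0(t)=f_0$, and let $f^{j+1}$ be the linear solution with data $f_0$ and coefficients $\Phi(f^j)$. Put $M_j=n+\int\jap vf^j$. Since $\cL\jap v\leq ns+|w|$, we have
\[
M_{j+1}(t)\leq M_0+\|\phi\|_\infty\int_0^tM_j\dd t',
\]
and by induction $M_j(t)\leq M_0e^{\|\phi\|_\infty t}$. By \eqref{e:coef} the pairs $\Phi(f^j)$ are bounded in every $C^k$. So the $f^j$ are bounded in $L^1_q$, and the $\Phi(f^j)$ are uniformly Lipschitz in $t$ with values in $C^k$. Iterating \eqref{e:stab} gives $\|\Phi(f^{j+1})-\Phi(f^j)\|_\infty\leq C(CT)^j/j!$. Thus $\Phi(f^j)$ converges uniformly to an admissible pair $(s,w)$.

Let $f$ be the linear solution with these coefficients. By \eqref{e:stab}, $\Phi(f^{j+1})\to\Phi(f)$. So $\Phi(f)=(s,w)$, and $f$ solves \eqref{e:FPA}. Its remaining properties are given by Lemma~\ref{l:linear}. \qed

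\section{Global hypoellipticity}

\begin{lemma}\label{l:smooth}
In the setting of Proposition~\ref{p:reg}, for $t_1\in[t_*+\e,T]$ and $R\geq1$,
\begin{equation}\label{e:smooth}
\|\p_x^k\p_v^lf(t_1)\|_{L^2(|v|\leq R)}\leq C_{k,l,\e,\lambda}\,R^{(3|k|+|l|)/4}\|f(t_*)\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:linear} we may assume that $f$ is a Schwartz solution. The weights $\omega_j=\jap{v/R}^{-2j}$ satisfy $\jap v|\n\omega_j|\leq C_j\omega_j$ uniformly in $R$. If $g$ is rapidly decreasing and $\cK g=\n_v\cdot G$, multiplication by $g\omega_j$ gives
\[
\frac12\ddt\int g^2\omega_j+\int s|\n_vg|^2\omega_j
=-\int sg\n_vg\cdot\n\omega_j+\frac12\int g^2(ns\,\omega_j-\cA\cdot\n\omega_j)-\int G\cdot\n_v(g\omega_j).
\]
By Young's inequality,
\begin{equation}\label{e:energy}
\ddt\int g^2\omega_j+\lambda\int|\n_vg|^2\omega_j\leq C\int(g^2+|G|^2)\,\omega_j .
\end{equation}

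Let $\tau=\e R^{-1/2}$, $t_0=t_1-\tau$, and $|\xi|,|\eta|\leq1$. Let $\g$ be the cubic that joins $(0,0)$ to $(R^{-1/2}\xi,\eta)$ on $[t_0,t_1]$. By \eqref{e:cubic} we have $|\g|\leq CR^{-1/2}$, $|\g'|\leq C$ and $|\g''|\leq CR^{1/2}$. For $i\geq1$ it follows that $|Z^is|\leq C$ and $|Z^i\cA|\leq C(1+R^{-1/2}|v|)$. The source in \eqref{e:Zj} therefore satisfies
\[
|G_j|\leq C\sum_{i<j}\Big(|\n_vZ^if|+R^{1/2}\jap{v/R}\,|Z^if|\Big).
\]
Set
\[
E_j=\sup_{[t_0,t_1]}\int|Z^jf|^2\omega_j+\int_{t_0}^{t_1}\!\!\int|\n_vZ^jf|^2\omega_j\dd t .
\]
Inequality \eqref{e:energy} with $G=0$ gives $E_0\leq C\|f(t_*)\|_{L^2}^2$. For $j\geq1$ the function $Z^jf$ vanishes at $t_0$, so \eqref{e:energy} gives
\[
E_j\leq C\int_{t_0}^{t_1}\!\!\int|G_j|^2\omega_j\dd t\leq C(1+\tau R)\sum_{i<j}E_i\leq CR^{1/2}\sum_{i<j}E_i .
\]
Hence $E_j\leq CR^{j/2}\|f(t_*)\|_{L^2}^2$. At time $t_1$ this yields
\[
\big\|(R^{-1/2}\xi\cdot\n_x+\eta\cdot\n_v)^jf(t_1)\big\|_{L^2(|v|\leq R)}\leq CR^{j/4}\|f(t_*)\|_{L^2}.
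\]
By polarization in $(\xi,\eta)$, the same bound holds for $R^{-|k|/2}\p_x^k\p_v^lf(t_1)$ with $|k|+|l|=j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:reg}]
The Sobolev embedding $H^{n+1}\subset L^\infty$ on unit balls of $\R^{2n}$ turns \eqref{e:smooth} into \eqref{e:poly}. Applying \eqref{e:poly} to differences, we see that the approximating Schwartz solutions converge locally uniformly with all $z$-derivatives. So $\n^kf$ is continuous, and by the equation so is $\p_t\n^kf$.

Now let $f(t_*)\in L^1_q$. We claim that, uniformly for $t\in[t_*+\e,T]$ and $R\geq2$,
\begin{equation}\label{e:shell}
\int_{R\leq|v|\leq2R}|\p_x^k\p_v^lf|^2\leq CR^{-q-1+(3|k|+|l|)/2}.
\end{equation}
Let $g=(\chi_{2R}-\chi_{R/2})f(t)$, which equals $f(t)$ on this shell. Let $\hat g(\xi,\eta)$ be its Fourier transform on $\Om\times\R^n$, and put $\Lambda=1+R^{-3/4}|\xi|+R^{-1/4}|\eta|$. The moment bound gives $|\hat g|\leq CR^{-q}$, and \eqref{e:smooth} gives $\|\Lambda^N\hat g\|_{L^2}\leq C_N$ for every $N$. The set $\{\Lambda\leq R^\delta\}$ has measure at most $CR^{n+2n\delta}$. Integrating separately over this set and its complement,
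\[
\|\Lambda^j\hat g\|_{L^2}^2\leq CR^{n-2q+2(n+j)\delta}+C_N^2R^{-2(N-j)\delta}.
\]
Take $\delta=1/(2n+2j)$ and then $N$ large. Since $q\geq n+2$, the right hand side is at most $CR^{-q-1}$. With $j=|k|+|l|$ this proves \eqref{e:shell}.

By the equation, $\p_x^k\p_v^l\p_tf$ is a sum of terms $O(\jap v)\,\p_x^{k'}\p_v^{l'}f$ with $3|k'|+|l'|\leq3|k|+|l|+3$. So \eqref{e:shell} holds for $\p_tf$ with an extra factor $R^{7/2}$. Consequently the shell $R\leq|v|\leq2R$ contributes at most $CR^{-1}$ to $\|f\|_{H^m_q}^2$, and at most $CR^{-1/2}$ to $\|\p_tf\|^2_{H^{m-1}_{q-3}}$. These bounds are summable over dyadic $R$, uniformly in $t$. Together with continuity on compact sets, this finishes the proof.
\end{proof}

\section{Gain of positivity}

In this section $f$ is the solution from Proposition~\ref{p:wp}, and $(s,w)=\Phi(f)$.

\subsection{A moving barrier}
Let $A=4n\|\phi\|_\infty$ and $0<r\leq r_0/4$. Suppose that
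\begin{equation}\label{e:tau}
\tau=t_1-t_0\leq\min\{1,\ r^2/(2A)\}.
\end{equation}
For a $C^1$, piecewise $C^2$ curve $\g$ on $[t_0,t_1]$, write $z_i=(\g,\g')(t_i)$ and define
\[
P_\pm=r^2-|x-\g-(t-t_0)(v-\g')|^2-|v-\g'|^2\pm A(t-t_0),\qquad\Psi_\pm=(\max\{P_\pm,0\})^3 .
\]
The functions $\Psi_\pm$ are $C^2$ in $z$. They are supported in the tube $\{|x-\g|<2r,\ |v-\g'|<2r\}$, so we may regard them as functions on $\Om\times\R^n$. They satisfy
\begin{equation}\label{e:ends}
\Psi_\pm(t_0)=(\max\{r^2-|z-z_0|^2,0\})^3,\qquad\Psi_+\leq4r^6,\qquad\Psi_-(t_1,z_1)\geq r^6/8 .
\end{equation}

\begin{lemma}\label{l:barrier}
If $|\g''+\cA|^2\leq\Gamma s$ in the tube, then $(\p_t+\cL)\Psi_+\geq-\Gamma\Psi_+$ and $\cK\Psi_-\leq\Gamma\Psi_-$.
\end{lemma}

\begin{proof}
The field $X=\p_t+v\cdot\n_x+\g''\cdot\n_v$ annihilates $v-\g'$ and $x-\g-(t-t_0)(v-\g')$. So $XP_\pm=\pm A$. Also $s\Delta_vP_\pm\geq-A$. Put $e=\g''+\cA$. Then
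\[
\p_t+\cL=X+s\Delta_v-e\cdot\n_v,\qquad-\cK=-X+s\Delta_v+e\cdot\n_v+ns .
\]
Where $P=P_\pm$ is positive, the respective quantity $(\p_t+\cL)\Psi_+$ or $-\cK\Psi_-$ is therefore at least
\[
3P^2(A+s\Delta_vP)+6sP|\n_vP|^2-3P^2\sqrt{\Gamma s}\,|\n_vP|\geq-\tfrac38\Gamma P^3 .\qedhere
\]
\end{proof}

\subsection{The diffusion becomes non-degenerate}
Mass can be accelerated only where $s$ is already positive, but it needs no diffusion to coast. So we accelerate quickly near a ball that carries mass, and then follow a straight line.

\begin{lemma}\label{l:thick}
If $\int|v|^2f\leq K$ on $[t_1-\e,t_1]$, then $s(t_1,\cdot)\geq\lambda(\e,K)>0$.
\end{lemma}

\begin{proof}
Let $r=r_0/8$. At each time in the interval, half of the mass lies in $\{|v|\leq\sqrt{2K}\}$. Cover this set by finitely many balls of radius $r/2$ centered in it. One of them carries mass at least $m=m(K)>0$.

By \eqref{e:coef} we can fix $\tau=\tau(\e,K)\leq\e$ that satisfies \eqref{e:tau} and $\tau\|\p_ts\|_\infty\leq c_0m/2$. Let $t_0=t_1-\tau$, and let $z_0=(x_0,v_0)$ be the center of such a ball at time $t_0$. Then $s(t_0,x)\geq c_0m$ for $|x-x_0|\leq4r$, and so
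\begin{equation}\label{e:patch}
s\geq c_0m/2\quad\text{on }[t_0,t_1]\times B_{4r}(x_0).
\end{equation}

Let $x_1\in\Om$, lifted to $\R^n$ so that $|x_1-x_0|\leq\operatorname{diam}\Om$. For $0<\theta\leq\tau$ define $\g$ by
\[
(\g,\g')(t_0)=z_0,\qquad\g''=\frac{x_1-x_0-\tau v_0}{\theta(\tau-\theta/2)}\,\one_{[t_0,t_0+\theta]} .
\]
Then $\g(t_1)=x_1$, and $|\g'|\leq V:=3\sqrt{2K}+2\tau^{-1}\operatorname{diam}\Om$ for every $\theta$. Choose $\theta=\min\{\tau,r/V\}$. While $\g''\neq0$, the tube lies over $B_{3r}(x_0)$, so $|\g''|^2\leq Cs$ in the tube by \eqref{e:patch}. Also $|\cA|^2\leq2s^2|v|^2+2|w|^2\leq Cs$ in the tube by \eqref{e:coef}. Thus Lemma~\ref{l:barrier} applies with $\Gamma=\Gamma(\e,K)$.

Test the equation with $e^{\Gamma t}\Psi_+$ on $[t_0,t_0+\theta]$ and on $[t_0+\theta,t_1]$. By \eqref{e:ends},
\[
\int f\Psi_+\Big|_{t=t_1}\geq e^{-\Gamma\tau}\int f\Psi_+\Big|_{t=t_0}\geq e^{-\Gamma\tau}m\,(3r^2/4)^3 .
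\]
Since $\phi(x_1-x)\geq c_0\Psi_+(t_1,x,v)/(4r^6)$, this bounds $s(t_1,x_1)$ from below.
\end{proof}

\subsection{Proof of Proposition~\ref{p:Gauss}}
All constants depend only on $\e$, $K$ and the model. Let $t_*=t_1-\e/2$. By Lemma~\ref{l:thick}, $s\geq\lambda$ on $[t_*,t_1]$.

We first find a ball on which $f$ is bounded below. Let $g$ solve $\cK g=0$ with $g(t_*)=\min\{f(t_*),e^{4K}\}$. The bound on $\int f|\log f|$ shows that $g$ has mass at least $3/4$. Also $\|g(t_*)\|_{L^2}^2\leq e^{4K}$, and $0\leq g\leq f$ by Lemma~\ref{l:linear}. Hence $g(t)$ has mass at least $1/2$ in $\{|v|\leq2\sqrt K\}$. For $t\geq t_1-\e/4$, estimate \eqref{e:poly} bounds $|\n g|$ on $\{|v|\leq2\sqrt K+1\}$. So there are $\delta>0$ and $0<r\leq r_0/4$ with the following property: for each $t_0\in[t_1-\e/4,t_1]$ there is $z_0=(x_0,v_0)$ such that
\[
|v_0|\leq2\sqrt K,\qquad f(t_0,\cdot)\geq g(t_0,\cdot)\geq\delta\quad\text{on }B_r(z_0).
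\]

Take $\tau=\min\{\e/4,r^2/(2A)\}$ and $t_0=t_1-\tau$. Given $z_1=(x_1,v_1)$, join $z_0$ to $z_1$ by a cubic. By \eqref{e:cubic}, $|\g''+\cA|\leq C\jap{v_1}$ in the tube. Since $s\geq\lambda$, Lemma~\ref{l:barrier} applies with $\Gamma=C\jap{v_1}^2$. Thus $\delta r^{-6}e^{-\Gamma(t-t_0)}\Psi_-$ is a compactly supported subsolution that lies below $f$ at time $t_0$. On $[t_0,t_1]$ the solution $f$ is classical, by Proposition~\ref{p:reg}, and non-negative. The maximum principle and \eqref{e:ends} give
\[
f(t_1,z_1)\geq\tfrac18\,\delta\,e^{-C\tau\jap{v_1}^2}.
\]
This is the required bound. \qed

\section{Entropy law and relaxation}

\subsection{Proof of Proposition~\ref{p:law}}
Recall that $f\in C([0,T];L^1_2)$ is bounded. By \eqref{e:logminus}, $|f\log f|\leq C\jap v^2f+e^{-|v|^2/16}$, and the right hand side is continuous in $t$ with values in $L^1$. By dominated convergence $\int f\log f$ is continuous on $[0,T]$.

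For $t>0$ the solution is smooth and positive, and
\[
\cK(f\log f)=nsf-s\,\frac{|\n_vf|^2}f .
\]
Multiply by $\chi_R$ and integrate over $[t_0,t_1]$ with $t_0>0$. Let $R\to\infty$ and then $t_0\to0$. The term with $\cL\chi_R$ tends to zero, and the Fisher term converges monotonically. We find that the Fisher term is integrable and that
\[
\int f\log f\,\Big|_0^{t_1}=\int_0^{t_1}\!\!\int\Big(nsf-s\,\frac{|\n_vf|^2}f\Big)\dd t .
\]
Testing the equation with $|v|^2/2$ gives
\[
\frac12\int|v|^2f\,\Big|_0^{t_1}=\int_0^{t_1}\!\!\int\big(ns-s|v|^2+w\cdot v\big)f\dd t .
\]
For almost every $t$ we have $\jap v\n_vf\in L^1$, so $\int nsf=-\int s\,v\cdot\n_vf$. Adding the two identities gives \eqref{e:law}.

Finally, $\int J\dd v=\rho u$, and therefore $\int s|J|^2/f=\int s|J-uf|^2/f+\int_\Om s\rho|u|^2\dd x$. Since $\phi$ is even, $\int_\Om\rho\,u\cdot(su-w)\dd x$ equals the second term of \eqref{e:D}. So the right hand side of \eqref{e:law} is $-\cD$. \qed

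\subsection{Coercivity of the dissipation}
Testing with $v$ shows that the total momentum is conserved, because $\phi$ is even. The change of variables $f(t,x+\bar u_0t,v+\bar u_0)$ preserves the equation and does not increase $\cH(0)$. So we assume that $\bar u_0=0$.

By Propositions \ref{p:Gauss} and \ref{p:law}, together with \eqref{e:coef} and \eqref{e:logminus}, we have for all $t\geq1$
\[
s\geq\lambda>0,\qquad\rho\geq\rho_*>0,\qquad\|(s,w)\|_{C^1}\leq C .
\]
Here and below, constants depend only on $\cH(0)$ and the model.

\begin{lemma}\label{l:gap}
For almost every $t\geq1$ we have $\displaystyle\int\frac{|J|^2}f+\|w\|_{C^1}^2\leq C\cD$.
\end{lemma}

\begin{proof}
We have $\int|J|^2/f=\int|J-uf|^2/f+\int_\Om\rho|u|^2\dd x$ and $\|w\|_{C^1}^2\leq C\int_\Om\rho|u|^2\dd x$. So it suffices to bound $\int_\Om\rho|u|^2\dd x$. Choose $N$ such that the convolution power $\phi^{*N}$ is positive on $\Om$. Since the total momentum vanishes,
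\[
2\int_\Om\rho|u|^2\dd x=\iint|u(x)-u(y)|^2\rho(x)\rho(y)\dd x\dd y
\leq C\int_{\Om^{N+1}}|u(x_0)-u(x_N)|^2\rho(x_0)\rho(x_N)\prod_{i=1}^N\phi(x_{i-1}-x_i)\dd x_0\cdots\mathrm{d}x_N .
\]
Now use $|u(x_0)-u(x_N)|^2\leq N\sum_i|u(x_{i-1})-u(x_i)|^2$. The $i$-th resulting integral is
\[
\iint\phi(x-y)|u(x)-u(y)|^2\,(\phi^{*(i-1)}*\rho)(x)\,(\phi^{*(N-i)}*\rho)(y)\dd x\dd y ,
\]
where $\phi^{*0}*\rho=\rho$. For $j\geq1$ we have $\phi^{*j}*\rho\leq C\leq C\rho/\rho_*$. So each integral is at most $C\cD$.
\end{proof}

\subsection{The full Fisher information}
Let $\mu=\mu_{1,0}$ and
\[
\cI=\int f\Big|\n\log\frac f\mu\Big|^2=\int\frac{|\n_xf|^2+|J|^2}f .
\]

\begin{lemma}\label{l:Fisher}
For $t_1\geq2$ we have $\displaystyle\cI(t_1)\leq C\int_{t_1-1}^{t_1}\cD\dd t$.
\end{lemma}

\begin{proof}
Let $t_0=t_1-1$, and let $\g$ be the cubic that joins $(0,0)$ to a unit vector $(\xi,\eta)$. Put
\[
F=\g\cdot\n_xf+\g'\cdot J=Zf+(\g'\cdot v)f ,
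\]
so that $F(t_0)=0$. By \eqref{e:Zj} with $j=1$, and by the product rule,
\begin{align*}
\cK Zf&=(\g''+s\g')\cdot\n_vf+\n_v\cdot\big((Zs)J-(Zw)f\big),\\
\cK\big((\g'\cdot v)f\big)&=(\g''\cdot v)f-2s\g'\cdot\n_vf-(\g'\cdot\cA)f .
\end{align*}
Adding these, we get $\cK F=Q+\n_v\cdot G$, where
\[
Q=(\g''-s\g')\cdot J+(\g'\cdot w)f,\qquad G=(Zs)J-(Zw)f .
\]
Both $Q$ and $G$ are bounded by $C(|J|+\|w\|_{C^1}f)$. By Lemma~\ref{l:gap},
\begin{equation}\label{e:source}
\int\frac{Q^2+|G|^2}f\leq C\cD .
\end{equation}

Let $h=F/f$. Since $\cK f=0$, the product rule gives $\cK(h^2f)=2h\,\cK(hf)-2sf|\n_vh|^2$. We write $2h\n_v\cdot G=2\n_v\cdot(hG)-2G\cdot\n_vh$ and apply Young's inequality:
\begin{equation}\label{e:pointwise}
\cK\Big(\frac{F^2}f\Big)\leq2hQ+2\n_v\cdot(hG)+\frac{|G|^2}{2\lambda f}.
\end{equation}

By \eqref{e:Glaeser} and \eqref{e:poly}, $|\n f|^2/f=O(\jap v^{n+3})$ on $[t_0,t_1]$. The same bound then holds for $F^2/f$, $hQ$, $hG$ and $|G|^2/f$. We use this only to justify integrating \eqref{e:pointwise} against $\omega=\jap{v/R}^{-2n-4}$, which is done by inserting a cutoff $\chi_{R'}$ and letting $R'\to\infty$. Uniformly in $R\geq1$ we have $|\cL\omega|+|\n\omega|\leq C\omega$. Young's inequality and \eqref{e:source} give, in integrated form,
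\[
\ddt\int\frac{F^2}f\,\omega\leq C\int\frac{F^2}f\,\omega+C\cD .
\]
Apply Gr\"onwall's lemma and let $R\to\infty$. We obtain
\[
\int\frac{|\xi\cdot\n_xf+\eta\cdot J|^2}f\,\Big|_{t=t_1}\leq C\int_{t_0}^{t_1}\cD\dd t .
\]
It remains to sum over the $2n$ coordinate vectors $(\xi,\eta)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:relax}}
The relative entropy $H=\int f\log(f/\mu)$ differs from $\cH$ by a constant. The density $\mu$ is the product of the uniform density on the torus and a Gaussian. It therefore satisfies the logarithmic Sobolev inequality $H\leq C\cI$ for all smooth positive probability densities \cite[Chapter 5]{BGL}. By Lemma~\ref{l:Fisher} and Proposition~\ref{p:law},
\[
H(t)\leq C\big(H(t-1)-H(t)\big),\qquad\text{that is,}\qquad H(t)\leq\frac C{1+C}\,H(t-1),\qquad t\geq2 .
\]
Since $H$ does not increase, it decays exponentially. The Csisz\'ar-Kullback inequality $\|f-\mu\|_{L^1}^2\leq2H$ completes the proof. \qed

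\section{Further comments}

The condition $q\geq n+2$ enters only through the weights in statement (iii). Existence, uniqueness, smoothness, the entropy law, the Gaussian bound and relaxation were all proved for $q\geq3$, in every dimension.

The paper \cite{S} also treats density-dependent communication kernels, and we make no claim about those. Our construction of solutions uses the fact that $s$ and $w$ stay smooth across vacuum, which can fail for such kernels. On the other hand, Proposition~\ref{p:reg} and Lemma~\ref{l:barrier} do not depend on how the coefficients are generated.

\end{document}
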